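\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\spr}{\mathrm{spr}}
\allowdisplaybreaks

\title{Codes for the Z-channel at and above the Plotkin point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Polyanskii and Zhang proved that the largest $(L-1)$-list-decodable code for the Z-channel whose radius exceeds the Plotkin point by $\epsilon$ has size $\Theta_L(\epsilon^{-3/2})$ when the length $n$ is unrestricted. They conjectured that the size at the Plotkin point itself is $\Theta_L(n^{3/2})$. We disprove this conjecture for every $L$. For unique decoding, we show that the largest size is $\Theta(\min\{\epsilon^{-3/2},n^{5/4}\})$ for all $n$ and all $0\le\epsilon\le1$. For lists, we bound the exponent at the Plotkin point from both sides, and the bounds meet at $3/4$ as $L\to\infty$. We also sharpen $\Theta_L(\epsilon^{-3/2})$ to $(c_L+o(1))\epsilon^{-3/2}$ for every $L$. The constant is given by a variational formula, and $c_L\sim\frac{4\sqrt2\pi}{9}\frac{\ln L}{\sqrt L}$.
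\end{abstract}

\section{Introduction}
On the Z-channel, an adversary may turn ones into zeros but not zeros into ones. The number of errors needed to map $L$ binary words to a common output is their \emph{radius}: the largest of their weights minus the size of their common support. A code of length $n$ is $(L-1)$-list-decodable from a fraction $\tau$ of errors if any $L$ distinct codewords have radius greater than $\tau n$. Unique decoding is the case $L=2$.

Codes of positive rate exist below the \emph{Plotkin point}
\[
\tau_L=w-w^L,\qquad w=L^{-1/(L-1)},
\]
and do not exist above it \cite{ZBJ,LLP}. For $0\le\epsilon\le1$, call a code that is $(L-1)$-list-decodable from a fraction $\tau_L+\epsilon$ of errors an \emph{$(L,\epsilon)$-code}. Let $M_L(n,\epsilon)$ be the largest size of such a code of length $n$.\footnote{In \cite{PZ} the number of errors is rounded up. Our results hold under that convention too, since our constructions have at least one error to spare.}

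The main theorem of Polyanskii and Zhang \cite{PZ} is that $\sup_nM_L(n,\epsilon)=\Theta_L(\epsilon^{-3/2})$ as $\epsilon\to0$. They asked for the leading constant, and they conjectured that $M_L(n,0)=\Theta_L(n^{3/2})$. This paper addresses both questions.

\section{Overview of our results and techniques}
For unique decoding, we find the order of the optimal size in the whole range. We read $0^{-3/2}$ as $\infty$.

\begin{theorem}\label{th:unique}
For all $n\ge1$ and $0\le\epsilon\le1$, we have $M_2(n,\epsilon)=\Theta(\min\{\epsilon^{-3/2},n^{5/4}\})$, with absolute implied constants.
\end{theorem}

Thus the shortest length that supports order $\epsilon^{-3/2}$ codewords is $\Theta(\epsilon^{-6/5})$. The conjecture fails for every other list size as well.

\begin{theorem}\label{th:list}
Let $\theta_2=\theta_3=5/4$, and let $\theta_L=\frac34(1+2^{-\lfloor L/2\rfloor})$ for $L\ge4$. For all $n\ge2$ and $0\le\epsilon\le1$,
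\[
\Omega_L\big(\min\{\epsilon^{-3/2},(n/\log n)^{3/4}\}\big)\le M_L(n,\epsilon)\le O_L\big(\min\{\epsilon^{-3/2},n^{\theta_L}\}\big).
\]
\end{theorem}

For long codes we obtain an asymptotic formula. The number $\Lambda_L$ below is the value of an optimization problem that involves neither $n$ nor $\epsilon$; see \eqref{eq:Lambda}.

\begin{theorem}\label{th:const}
Let $c_L=\pi(1-w)\sqrt{2w(L-1)}\,\Lambda_L$. As $\epsilon\to0$, we have $M_L(n,\epsilon)\le(c_L+o(1))\epsilon^{-3/2}$ uniformly in $n$, with asymptotic equality whenever $n\epsilon^2/\log(1/\epsilon)\to\infty$. Moreover, $c_L>0$,
\[
\frac{\pi}{16}\le c_2\le\frac{\pi^3}{128},\qquad\text{and}\qquad c_L\sim\frac{4\sqrt2\,\pi}{9}\cdot\frac{\ln L}{\sqrt L}\quad(L\to\infty).
\]
\end{theorem}

The proofs rest on the following ideas.
\begin{enumerate}
\item (Upper bounds in terms of $n$.) If there are at most $\rho$ codewords per unit of relative weight near $w$, the code has size $O_L(\rho^{3/4})$. We bound $\rho$ by showing that the correlations among codewords of similar weight have a small second moment, which is impossible in a short code (Sec.~\ref{sec:ub2} and~\ref{sec:acw}).
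\item (Construction for unique decoding.) We concatenate a code of quadratic polynomials with a Paley conference matrix. The zeros of that matrix can be filled in almost freely. This lets us prescribe the weights while barely changing the inner products (Sec.~\ref{sec:con2}).
\item (Leading constant.) We sort the codewords by weight and average the decoding condition over the translates of a random pattern. The best such bound is dual to the best way of correlating neighbouring blocks of codewords (Sec.~\ref{sec:def}--\ref{sec:con}).
\end{enumerate}

\section{Relation to prior works}
The order $\epsilon^{-3/2}$ for $L=2$ also appears in \cite{LP}. Zero-rate list-decodable codes for symmetric errors are studied in \cite{ABP,RYZ}. Our results relate to earlier work as follows.
\begin{enumerate}
\item For $L=2$, the bounds of \cite{PZ,LLP} place the leading constant between $3\sqrt3/128\approx0.04$ and $1/\sqrt3\approx0.58$. Theorem~\ref{th:const} shows that the limit exists and lies in $[0.196,0.243]$.
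\item From \cite{PZ} we take the non-uniform slicing by weight and the use of independent blocks of different weights. The blocks go back to \cite{ABP}. The codes in \cite{PZ} have length $\exp(\Theta_L(\epsilon^{-3/2}))$. Reaching length $\epsilon^{-2}\log(1/\epsilon)$ is a standard sampling step, whereas length $\epsilon^{-6/5}$ needs a different construction.
\item Balla \cite{Balla} proved that binary codes of distance $n/2-o(n^{1/3})$ have size $O(n)$. Lemma~\ref{lem:balla} is a version of his argument. Our use of a third moment in Sec.~\ref{sec:acw} is modelled on the bounds of Sidel'nikov and Levenshtein \cite{Sid,Lev}.
\item Sidel'nikov \cite{Sid} constructed codes of distance $n/2-\Theta(n^{1/3})$ and size $\Theta(n^{4/3})$. Our outer code is the classical ovoid code with one coordinate removed, which gives the same orders after concatenation. The new ingredient is the control of the weights.
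\end{enumerate}

\section{Preliminaries}
Implied constants may depend on $L$, and ``weight'' means relative weight from now on. We regard words as functions on $[n]$, and $\E$ applied to such a function is its average. If $\x_1,\dots,\x_L$ are distinct codewords of an $(L,\epsilon)$-code with weights $v_1,\dots,v_L$, then
\begin{equation}\label{eq:basic}
\E\,\x_1\cdots\x_L\le\max_r v_r-\tau_L-\epsilon.
\end{equation}
For $u,v\ge0$,
\begin{equation}\label{eq:convex}
u^L-v^L-Lv^{L-1}(u-v)=(u-v)^2\sum_{k=0}^{L-2}(k+1)v^ku^{L-2-k}\ge(L-1)v^{L-2}(u-v)^2.
\end{equation}
Put
\[
\phi(v)=\tau_L-v+v^L,\qquad \beta=\binom L2w^{L-2}=\frac{L-1}{2w},\qquad \kappa=\binom L2w^{L-1}(1-w)=\frac{(L-1)(1-w)}2.
\]
Since $Lw^{L-1}=1$, \eqref{eq:convex} gives $\phi(v)=\Omega((v-w)^2)$ and $\phi(v)=\beta(v-w)^2+O(|v-w|^3)$ on $[0,1]$.

The first two lemmas are a form of the Plotkin argument of \cite{LLP,PZ}.

\begin{lemma}\label{lem:plotkin}
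Let $m\ge L$ codewords of an $(L,\epsilon)$-code have weights in $[v,v+h]$, where $v\ge0$, and let $p:[n]\to[0,1]$ be their average. Then
\[
\epsilon+\phi(v)+(L-1)v^{L-2}\,\E(p-v)^2\le h+\tbinom L2/m.
\]
\end{lemma}
\begin{proof}
Among $L$ independent uniform indices, a repetition has probability at most $\binom L2/m$. So \eqref{eq:basic} gives $\E p^L\le v+h-\tau_L-\epsilon+\binom L2/m$. By \eqref{eq:convex} and $\E p\ge v$, we also have $\E p^L\ge v^L+(L-1)v^{L-2}\E(p-v)^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $0<\alpha\le\eta\le1$. An $(L,0)$-code has $O(\eta^{-3})$ codewords whose weights are at distance at least $\eta$ from $w$. Consequently, if every interval of length $\alpha$ in $[w-2\eta,w+2\eta]$ contains the weights of at most $m$ codewords, the code has size $O(m\eta/\alpha+\eta^{-3})$.
\end{lemma}
\begin{proof}
For $0<y\le1$, we have $\phi(v)\ge cy^2$ on $\{v\in[0,1]:y\le|v-w|\le2y\}$, with $c=c(L)>0$. Cover this set by $O(1/y)$ intervals of length $cy^2/2$ with left endpoints in the set. Each holds $O(y^{-2})$ codewords by Lemma~\ref{lem:plotkin}. Now sum over $y=\eta,2\eta,4\eta,\dots$.
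\end{proof}

For $\epsilon>0$, Lemma~\ref{lem:plotkin} allows $\alpha=\epsilon/2$, $m=L^2/\epsilon$ and $\eta=\sqrt\epsilon$. This recovers the bound of \cite{PZ},
\begin{equation}\label{eq:PZ}
M_L(n,\epsilon)=O(\epsilon^{-3/2}).
\end{equation}

\begin{lemma}[after \cite{Balla}]\label{lem:balla}
Let $G$ be the Gram matrix of vectors $u_1,\dots,u_m$ of norm at most $B$. Suppose that $G_{ij}\le\alpha$ for $i\ne j$, where $1/m\le\alpha\le1$. Then $m^{-2}\sum_{i,j}G_{ij}^2=O_B(1/m+\alpha^{3/2})$.
\end{lemma}
\begin{proof}
Let $N_{ij}=\max(0,-G_{ij})$, $T_i=\sum_jN_{ij}$ and $S_i=\sum_jN_{ij}^2$. From $\sum_{i,j}G_{ij}\ge0$ we get $\sum_iT_i\le mB^2+\alpha m^2=O_B(\alpha m^2)$. The vector $y=\sum_jN_{ij}u_j$ satisfies $\langle y,u_i\rangle=-S_i$ and $\|y\|^2\le B^2S_i+\alpha T_i^2$. Hence $S_i^2\le B^4S_i+B^2\alpha T_i^2$, so $S_i\le B^4+B\sqrt\alpha\,T_i$. Sum over $i$, and add the squares of the positive entries, which total at most $mB^4+\alpha^2m^2$.
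\end{proof}

We use two results from number theory.
\begin{itemize}
\item (\cite[Theorems 5.41 and 5.48]{LN}.) Let $\chi$ be the quadratic character of $\F_q$, $q$ odd, with $\chi(0)=0$. For a squarefree polynomial $P$ of degree $k\ge1$, Weil's bound states that $|\sum_t\chi(P(t))|\le(k-1)\sqrt q$. If $P$ is also monic and quadratic, the sum equals $-1$.
\item (L\"u and Xu \cite{LX}; see also \cite[Sec.~1]{WW}.) Every sufficiently large odd $N$ can be written as $q_1^3+\dots+q_9^3$ with primes $q_i=(1+o(1))(N/9)^{1/3}$.
\end{itemize}

\section{Uniquely-decodable codes}
Here $w=1/2$ and $\tau_2=1/4$. Let $\Delta(\x,\y)$ count the positions where $\x$ has a one and $\y$ does not. The radius of a pair is $d_{\mathrm Z}(\x,\y)=\max\{\Delta(\x,\y),\Delta(\y,\x)\}$, and the maximum is attained with the heavier word first. Write words in $\pm1$ form as $X=2\x-1$, and let $\sigma(X)$ be the sum of the entries. Then
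\begin{equation}\label{eq:pm}
4\Delta(X,Y)=n+\sigma(X)-\sigma(Y)-X\cdot Y.
\end{equation}

\subsection{Upper bound}\label{sec:ub2}
\begin{proof}[Proof of the upper bound in Theorem~\ref{th:unique}]
By \eqref{eq:PZ}, it suffices to prove $M_2(n,0)=O(n^{5/4})$ for large $n$. Let $\alpha=cn^{-2/3}$ and $m=\lceil n/c\rceil$ for a small constant $c>0$. Suppose that $m$ codewords have weights in an interval of length $\alpha$. By \eqref{eq:pm}, the unit vectors $X/\sqrt n$ have pairwise inner products at most $2\alpha$. Their Gram matrix $G$ has trace $m$ and rank at most $n$, so $m^{-2}\sum G_{ij}^2\ge1/n$. Lemma~\ref{lem:balla} bounds the same quantity by $O(c/n)$, a contradiction for small $c$. Now apply Lemma~\ref{lem:tail} with $\eta=n^{-5/12}$.
\end{proof}

\subsection{Construction}\label{sec:con2}
We first build words with prescribed weights and small inner products. All implied constants in the next lemma are absolute.

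\begin{lemma}\label{lem:paley}
Let $q$ be a large prime, and let $\mathcal A\subset\F_q^2$ have size at most $q^2/4$. For each label $f=(c,a,d)\in\F_q\times\mathcal A\times\F_q$, fix an integer $0\le t_f\le q^{7/4}$. There are words $X_f\in\{\pm1\}^{2q^3}$ with the following properties for all distinct $f=(c,a,d)$ and $f'=(c',a',d')$.
\begin{enumerate}
\item[(i)] $\sigma(X_f)=4t_f+O(\sqrt q)$.
\item[(ii)] $X_f\cdot X_{f'}\le O(q)$, and $X_f\cdot X_{f'}\le O(\sqrt q)$ if $c=c'$.
\item[(iii)] After deleting a fixed set of $2q$ coordinates, (i) and (ii) still hold, and $X_f\cdot X_{f'}\le-2q+O(\sqrt q)$ if $c=c'$ and $d=d'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Concatenation.} For $s\in\F_q$ and $\zeta=\pm1$, define $I(s,\zeta)\in\{\pm1\}^{2q}$ by listing one pair for each $y\in\F_q$. The pair is $(\chi(s+y),-\chi(s+y))$ if $y\ne-s$, and $(\zeta,\zeta)$ if $y=-s$. Since $\sum_y\chi(s+y)\chi(s'+y)=q\mathbf 1[s=s']-1$,
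\begin{equation}\label{eq:inner}
\sigma(I(s,\zeta))=2\zeta,\qquad I(s,\zeta)\cdot I(s',\zeta')=2(q+\zeta\zeta')\mathbf 1[s=s']-2.
\end{equation}
Fix a non-square $\nu\in\F_q$. Identify the label $f$ with the polynomial $f(\xi)=c(\xi_1^2-\nu\xi_2^2)+a_1\xi_1+a_2\xi_2+d$ on $\F_q^2$. Given signs $\zeta_f(\xi)$, let $X_f$ be the juxtaposition of the words $I(f(\xi),\zeta_f(\xi))$ over $\xi\in\F_q^2$. With $E=\{\xi:f(\xi)=f'(\xi)\}$, we get
\begin{equation}\label{eq:outer}
\sigma(X_f)=2\sum_\xi\zeta_f(\xi),\qquad \tfrac12X_f\cdot X_{f'}=q|E|-q^2+\sum_{\xi\in E}\zeta_f(\xi)\zeta_{f'}(\xi).
\end{equation}

The form $\xi_1^2-\nu\xi_2^2$ is the norm of $\F_{q^2}$, so it takes each value at most $q+1$ times. If $c\ne c'$, completing the square gives $|E|\le q+1$, and so $X_f\cdot X_{f'}\le4q+2$. If $c=c'$ and $a=a'$, then $E$ is empty. If $c=c'$ and $a\ne a'$, then $E$ is a line. Hence (i) and (ii) follow once the signs satisfy
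\begin{equation}\label{eq:signs}
\sum_\xi\zeta_f(\xi)=2t_f+O(\sqrt q),\qquad \sum_{\xi\in E}\zeta_f(\xi)\zeta_{f'}(\xi)\le19\sqrt q\quad(c=c',\ a\ne a').
\end{equation}
For (iii), delete the inner word at $\xi=0$. Since $f(0)=d$, \eqref{eq:inner} shows that this raises an inner product by $2$ if $d\ne d'$, and lowers it by at least $2q-4$ if $d=d'$. It changes $\sigma$ by $2$.

\textbf{Choice of signs.} Assign to the elements $a\in\mathcal A$ distinct monic irreducible quadratics $P_a$ and distinct monic irreducible cubics $Q_a$. Put $\zeta^0_a(\xi)=\chi(P_a(\xi_1))\chi(Q_a(\xi_2))\in\{\pm1\}$. Then $|\sum_\xi\zeta^0_a(\xi)|\le2\sqrt q$.

Restrict to a parametrized line. For $a\ne a'$, each of $P_a(\xi_1),P_{a'}(\xi_1),Q_a(\xi_2),Q_{a'}(\xi_2)$ becomes a nonzero constant or stays irreducible of the same degree. The nonconstant ones are pairwise non-proportional, and at least one of $\xi_1,\xi_2$ varies. By Weil's bound, the sums of $\zeta^0_a$ and of $\zeta^0_a\zeta^0_{a'}$ over any line are at most $9\sqrt q$ in absolute value.

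Independently for each $f$, obtain $\zeta_f$ from $\zeta^0_a$ by changing a uniformly random set of $t_f$ minus signs to plus signs. This gives the first condition in \eqref{eq:signs}.

For the second condition, suppose at first that each minus sign is changed independently with probability $p_f$, chosen so that the expected number of changes is $t_f$. There are at least $q^2/3$ minus signs, so $p_f\le3q^{-1/4}$. We have $\E\zeta_f(\xi)=(1-p_f)\zeta_a^0(\xi)+p_f$. The sum over $E$ therefore has mean at most $9\sqrt q+p_fp_{f'}q\le18\sqrt q$. Its terms are independent signs with total variance $O(q^{3/4})$. By Bernstein's inequality, it exceeds $19\sqrt q$ with probability $\exp(-\Omega(q^{1/4}))$.

A binomial variable with integer mean has its mode there. So conditioning on exactly $t_f$ and $t_{f'}$ changes increases this probability by a factor of at most $(q^2+1)^2$. A union bound over at most $q^8$ pairs gives \eqref{eq:signs}.
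\end{proof}

Next we add a short piece that makes words of nearly equal weight negatively correlated, and we adjust the length.

\begin{theorem}\label{th:short}
For every sufficiently large $n$, there is a code of length $n$ and size $\Omega(n^{5/4})$ in which distinct codewords satisfy $d_{\mathrm Z}\ge n/4+n^{1/6}$.
\end{theorem}
\begin{proof}
Let $R=n^{1/3}$, and let $K$ be a large absolute constant. Choose powers of two $r$ and $g$ with $K\sqrt R\le r<2K\sqrt R$ and $R/8<rg\le R/4$. Choose a prime $q_0\in[R/4,R/2]$. Write
\[
n-2(q_0^3-q_0)-r(g-1)=2N+k,\qquad N\text{ odd},\quad 0\le k\le3.
\]
For large $n$ we have $0.34n\le N\le0.5n$. Hence $N=q_1^3+\dots+q_9^3$ with primes $q_i\in[R/4,R/2]$.

The codewords are indexed by integer tuples $(c,b,e,a)$ with
\[
0\le c<\lfloor q_0^{7/4}/(2r^2)\rfloor,\qquad 1\le b<r,\qquad 0\le e<g,\qquad a\in\{1,\dots,\lfloor R/8\rfloor\}^2.
\]
There are $\Omega_K(R^{3/4}\cdot R\cdot R^2)=\Omega_K(n^{5/4})$ such tuples. Put $d=bg+e$ and $t=r(2rc+b)\le q_0^{7/4}$. The integers $c,d,a_1,a_2$ are less than $R/4$, so distinct tuples give distinct labels $f=(c,a,d)$ modulo each $q_i$. The codeword $W$ is the juxtaposition of four pieces:
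\begin{enumerate}
\item the word $X_f$ of Lemma~\ref{lem:paley} for $q_0$, with $t_f=t$, punctured as in (iii);
\item the words $X_f$ for $q_1,\dots,q_9$, with $t_f=0$;
\item the word $Z_{b,e}=h_b\otimes s_e$, where $h_1,\dots,h_{r-1}$ are the nonconstant rows of the Sylvester--Hadamard matrix of order $r$, and $s_0,\dots,s_{g-1}$ are the rows of the one of order $g$ with its constant column deleted;
\item $k$ ones.
\end{enumerate}
The total length is $n$. We have $\sigma(Z_{b,e})=0$. The product $Z_{b,e}\cdot Z_{b',e'}$ is $0$ if $b\ne b'$, is $-r$ if $b=b'$ and $e\ne e'$, and is at most $R/4$ in all cases. In particular, $\sigma(W)=4t+O(\sqrt R)$. Here and below, the implied constants do not depend on $K$.

Take codewords $W,W'$ with distinct indices and $t\ge t'$. Put $\Gamma=\sigma(W)-\sigma(W')-W\cdot W'$.
\begin{itemize}
\item If $c\ne c'$, then $t-t'\ge r^2$ and $W\cdot W'\le O(R)$. So $\Gamma\ge4K^2R-O(R)$.
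\item If $c=c'$ and $b\ne b'$, then $t-t'\ge r$ and $W\cdot W'\le O(\sqrt R)$. So $\Gamma\ge4r-O(\sqrt R)$.
\item If $(c,b)=(c',b')$ and $e\ne e'$, the third piece gives $\Gamma\ge r-O(\sqrt R)$.
\item If $(c,b,e)=(c',b',e')$, property (iii) gives $\Gamma\ge2q_0-R/4-O(\sqrt R)\ge R/4-O(\sqrt R)$.
\end{itemize}
For large $K$, and then large $n$, every case gives $\Gamma\ge4\sqrt R=4n^{1/6}$. The claim follows from \eqref{eq:pm}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:unique}]
Let $n_1=\min\{n,\lfloor\frac12(2\epsilon)^{-6/5}\rfloor\}$. If $n_1$ is bounded by an absolute constant, one codeword suffices. Otherwise, write $n$ as a sum of integers $\ell\in[n_1,2n_1)$. Each satisfies $\ell^{1/6}\ge2\epsilon\ell$, so Theorem~\ref{th:short} gives a code of length $\ell$ with $d_{\mathrm Z}\ge(1/4+\epsilon)\ell+1$.

Keep the same number $\Omega(n_1^{5/4})$ of words in each of these codes, sort each code by weight, and juxtapose the $i$th words. For $i<j$, the values $\Delta(\x_j,\x_i)$ add over the pieces. The resulting code therefore has $d_{\mathrm Z}\ge(1/4+\epsilon)n+1$.
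\end{proof}

\section{List-decodable codes}
\subsection{Upper bound for approximate constant-weight codes}\label{sec:acw}
The decoding condition bounds only $L$-fold products. A change of measure turns it into a bound on products of every order up to $L$.

\begin{lemma}\label{lem:reduce}
Let $\alpha$ be small in terms of $L$, and let $m\ge1/\alpha$. Suppose that $2m$ codewords of an $(L,0)$-code have weights in $[v,v+\alpha]\subset[w/2,(1+w)/2]$. Then there are a probability measure $\nu$ on $[n]$, a constant $B=B(L)$ and functions $b_1,\dots,b_m:[n]\to[0,B]$ such that
\[
\E_\nu b_i=1,\qquad \E_\nu b_i^2\ge1+\Omega(1),\qquad \E_\nu b_{i_1}\cdots b_{i_k}\le1+O(\alpha)
\]
for all distinct $i_1,\dots,i_k$ with $k\le L$.
\end{lemma}
\begin{proof}
Let $p$ be the average of the codewords $\x_i$. By Lemma~\ref{lem:plotkin}, the set $S=\{p\ge v/2\}$ misses only an $O(\alpha)$ fraction of the coordinates. Hence $Z=\E[p^L\mathbf 1_S]\ge v^L-O(\alpha)$. Let $\nu$ have density $p^L\mathbf 1_S/Z$, and put $a_i=\mathbf 1_S\x_i/p\le4/w$.

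Complete distinct indices $i_1,\dots,i_k$, $1\le k\le L$, by $L-k$ independent uniform indices. A repetition has probability $O(1/m)$. By \eqref{eq:basic} and $v-\tau_L\le v^L$,
\[
\E_\nu a_{i_1}\cdots a_{i_k}\le Z^{-1}\E[\x_{i_1}\cdots\x_{i_k}p^{L-k}]\le Z^{-1}(v^L+O(\alpha))\le1+O(\alpha).
\]
The $2m$ numbers $\E_\nu a_i$ have average exactly $1$, and each is at most $1+O(\alpha)$. So at least $m$ of them are at least $1-O(\alpha)$. For these, take $b_i=a_i/\E_\nu a_i$. The variance of $b_i$ is at least $\nu(b_i=0)\ge(v/2)^L(1-v-O(\alpha))=\Omega(1)$.
\end{proof}

\begin{lemma}\label{lem:moments}
Under the hypotheses of Lemma~\ref{lem:reduce}, we have $1/n=O(1/m+\alpha^{3/2})$. If also $\alpha^{3/2}\le1/m$, then
\[
1/n=O\big(\alpha^2+\alpha^{1-2^{1-j}}/m\big),\qquad j=\lfloor L/2\rfloor.
\]
\end{lemma}
\begin{proof}
Let $k\le L$ be even and positive. Draw $i_1,i_1',\dots,i_k,i_k'$ independently and uniformly from $[m]$, and define
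\[
D=\E_\nu\prod_{r=1}^k(b_{i_r}-b_{i'_r}),\qquad U=\E_\nu\prod_{r=1}^kb_{i_r}-1,\qquad g_k=\E D^2.
\]
Let $x,y,z$ be independent coordinates with law $\nu$. Put
\[
\gamma(x,y)=\E_{i,i'}\,(b_i(x)-b_{i'}(x))(b_i(y)-b_{i'}(y)).
\]
Expanding the square gives $g_k=\E_{x,y}\gamma(x,y)^k$.

\textbf{Lower bound on $g_k$.} For $i\ne i'$ we have $\E_\nu(b_i-b_{i'})^2=\Omega(1)$, so $\E_x\gamma(x,x)=\Omega(1)$. Keeping only the terms with $x=y$,
\begin{equation}\label{eq:glow}
g_k\ge\sum_x\nu(x)^2\gamma(x,x)^k\ge\frac1n\big(\E_x\gamma(x,x)^{k/2}\big)^2=\Omega(1/n).
\end{equation}

\textbf{The case $k=2$.} Here $D$ is a signed sum of four entries of the Gram matrix of the functions $b_i-1$ in $L^2(\nu)$. Lemma~\ref{lem:balla} gives $g_2=O(1/m+\alpha^{3/2})$. With \eqref{eq:glow}, this proves the first claim.

\textbf{The case $k\ge4$.} The variable $D$ is a signed sum of the $2^k$ copies of $U$ obtained by swapping some of the pairs $(i_r,i_r')$. These swaps preserve $|D|$ and the distribution of the indices. Hence
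\begin{equation}\label{eq:swap}
\E|D|\le2^k\,\E|U|,\qquad \E|D|^3\le2^k\,\E[D^2|U|].
\end{equation}
Jensen's inequality gives $\E U=\E_\nu(\frac1m\sum_ib_i)^k-1\ge0$. We also have $\E[D^2U]\ge0$. Indeed,
\[
\E[D^2(1+U)]=\E_{x,y}\E_z\Big(\E_{i,i'}(b_i(x)-b_{i'}(x))(b_i(y)-b_{i'}(y))\,b_i(z)\Big)^k\ge\E_{x,y}\gamma(x,y)^k,
\]
by Jensen's inequality in $z$, since $k$ is even and $\E_zb_i(z)=1$.

Now $|U|=2\max(U,0)-U$, and $\max(U,0)\le O(\alpha)+B^k\sum_{r<s}\mathbf 1[i_r=i_s]$. Expanding $D^2$ as before gives
\[
\E[D^2\mathbf 1[i_r=i_s]]\le\frac{B^4}{m}\,\E_{x,y}\gamma(x,y)^{k-2}=\frac{B^4g_{k-2}}m.
\]
So \eqref{eq:swap} yields $\E|D|=O(\alpha)$ and $\E|D|^3=O(\alpha g_k+g_{k-2}/m)$. Since $g_k^2\le\E|D|\cdot\E|D|^3$, we conclude that
\[
g_k=O\big(\alpha^2+\sqrt{\alpha g_{k-2}/m}\big).
\]
If $\alpha^{3/2}\le1/m$, then $g_2=O(1/m)$. Using $1/m\le\alpha$, induction gives $g_{2l}=O(\alpha^2+\alpha^{1-2^{1-l}}/m)$ for $1\le l\le j$. Apply \eqref{eq:glow} with $k=2j$.
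\end{proof}

\subsection{Upper bound for general codes}
\begin{proof}[Proof of the upper bound in Theorem~\ref{th:list}]
By \eqref{eq:PZ}, we may take $\epsilon=0$ and $n$ large. Let $j=\lfloor L/2\rfloor$, let $c=c(L)>0$ be small, and choose
\[
(\alpha,m)=\begin{cases}(cn^{-2/3},\ \lceil n/c\rceil),&j=1,\\ (cn^{-1/2},\ \lceil n^{1/2+2^{-j}}\rceil),&j\ge2.\end{cases}
\]
Then $\alpha m\ge1$, and $\alpha^{3/2}\le1/m$ when $j\ge2$. Suppose that an interval of length $\alpha$ in $[w/2,(1+w)/2]$ contained the weights of $2m$ codewords. Lemma~\ref{lem:moments} would give $1/n=O(\sqrt c/n)$, which is false for small $c$. So Lemma~\ref{lem:tail} applies with $\eta=(m/\alpha)^{-1/4}$, and the code has size $O((m/\alpha)^{3/4})=O(n^{\theta_L})$.
\end{proof}

\subsection{The variational constant}\label{sec:def}
A \emph{pattern} is a vector $\bt\in[N]^L$. It records the blocks from which the $L$ words of a list are taken. For a pattern $\bt$ and $\z\in\mathbb R^N$, define
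\begin{gather*}
\col(\bt)=\binom L2^{-1}\#\{r<s:t_r=t_s\},\qquad \spr(\bt)=\max_rt_r-\frac1L\sum_rt_r,\\
P_{\bt}(\z)=\prod_rz_{t_r}-1-\sum_r(z_{t_r}-1)=\sum_{T\subset[L],\,|T|\ge2}\ \prod_{r\in T}(z_{t_r}-1).
\end{gather*}
Call a probability distribution $\lambda$ on $[N]^L$ \emph{admissible} if $\E_\lambda P_{\bt}(\z)\ge0$ for all $\z\in[0,1/w]^N$. By \eqref{eq:convex}, patterns with i.i.d.\ entries are admissible. For $L=2$, admissibility means that the matrix $\lambda+\lambda^{\mathsf T}$ is positive semidefinite. Set
\begin{equation}\label{eq:Lambda}
\Lambda_L=\inf_{N\ge1}\ \inf_{\lambda\text{ admissible}}\ \E_\lambda\col(\bt)\cdot\big(1+\E_\lambda\spr(\bt)\big).
\end{equation}
The constant of Theorem~\ref{th:const} can then be written as
\begin{equation}\label{eq:cL}
c_L=\frac{2\pi\kappa\Lambda_L}{\sqrt\beta}=4\kappa\Lambda_L\int_{\mathbb R}\frac{dy}{(1+\beta y^2)^2}.
\end{equation}

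Both bounds use the following computation. Suppose that a block of $m$ bits contains $mp$ ones. Then $\ell\le L$ distinct random bits of the block are all ones with probability
\begin{equation}\label{eq:hyper}
\prod_{i<\ell}\frac{mp-i}{m-i}=p^\ell-\binom\ell2\frac{p^{\ell-1}(1-p)}m+O(m^{-2}).
\end{equation}
The left side has a bounded second derivative in $p$. So the right side remains valid if the number of ones is a random rounding of $mp$ with mean $mp$. If $L$ distinct bits are drawn according to a pattern $\bt$ from independent blocks of densities $p_1,\dots,p_N$, they are therefore all ones with probability
\begin{equation}\label{eq:sample}
\prod_rp_{t_r}-\frac\kappa m\col(\bt)+O\Big(m^{-1}\sum_r|p_{t_r}-w|+m^{-2}\Big).
\end{equation}
In the next two subsections $\epsilon\to0$, and implied constants may depend on the parameters fixed beforehand, but not on $n$.

\subsection{Upper bound with the sharp constant}
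\begin{theorem}\label{th:sharp}
We have $\sup_nM_L(n,\epsilon)\le(c_L+o(1))\epsilon^{-3/2}$.
\end{theorem}
\begin{proof}
Fix an admissible $\lambda$ on $[N]^L$ and a number $A>\E_\lambda\col$, and put $S=1+\E_\lambda\spr$. Fix a compact interval $J\subset\mathbb R$, and put $a=\min_{y\in J}(1+\beta y^2)$. Let $v_1\le\dots\le v_K$ be the weights of those codewords whose weights lie in $w+\sqrt\epsilon J$. We claim that
\begin{equation}\label{eq:local}
K\le\big(4\kappa AS|J|/a^2+o(1)\big)\epsilon^{-3/2}.
\end{equation}
This suffices. Indeed, sum \eqref{eq:local} over a fine partition of $[-Y,Y]$. The remaining codewords number $O_L(Y^{-3}\epsilon^{-3/2})$ by Lemma~\ref{lem:tail}. Then let $Y\to\infty$ and $AS\to\Lambda_L$, and use \eqref{eq:cL}.

Let $m=\lceil2\kappa A/(a\epsilon)\rceil$. We may assume $K\ge Nm$. For a shift $0\le s\le K-Nm$, split the words numbered $s+1,\dots,s+Nm$ into $N$ consecutive blocks of size $m$, with averages $p_1,\dots,p_N$. Put $v=v_{s+1}$ and $H_s=v_{s+Nm}-v=O(\sqrt\epsilon)$. Lemma~\ref{lem:plotkin} gives
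\begin{equation}\label{eq:var}
\E(p_t-v)^2=O(H_s+\epsilon),\qquad\text{and hence}\qquad \E|p_t-w|=o(1).
\end{equation}
Draw $\bt$ from $\lambda$. Then draw distinct indices $i_1,\dots,i_L$ uniformly, with $i_r$ in block $t_r$. Let $\bar v$ be the expectation of $\frac1L\sum_rv_{i_r}$, and let $\bar v+V_s$ be that of $\max_rv_{i_r}$. Averaging \eqref{eq:basic} and applying \eqref{eq:sample} in each coordinate,
\begin{equation}\label{eq:avg}
\tau_L+\epsilon\le\bar v+V_s-\E_\lambda\E\prod_rp_{t_r}+\frac{a\epsilon}2+o(\epsilon).
\end{equation}

Put $\vartheta=\min\{w/v,(1-w)/(1-v)\}=1-O(\sqrt\epsilon)$ and $z_t=1+\vartheta(p_t-v)/w$. Then $z_t\in[0,1/w]$. Expanding in the differences $p_t-v$ gives, in each coordinate,
\[
\prod_rp_{t_r}=v^L+v^{L-1}\sum_r(p_{t_r}-v)+w^LP_{\bt}(\z)+O\Big(\sqrt\epsilon\sum_r(p_{t_r}-v)^2\Big).
\]
Take expectations, and use admissibility, \eqref{eq:var}, $Lv^{L-1}=1+O(\sqrt\epsilon)$ and $0\le\bar v-v\le H_s$. We obtain
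\[
\E_\lambda\E\prod_rp_{t_r}\ge v^L+\bar v-v-O(\sqrt\epsilon\,(H_s+\epsilon)).
\]
Since $\epsilon+\phi(v)\ge(a-o(1))\epsilon$, inequality \eqref{eq:avg} becomes
\[
(a/2-o(1))\,\epsilon\le V_s+O(\sqrt\epsilon\,H_s),
\]
uniformly in $s$.

Now sum over $s$. For $i\ge i'$, telescoping gives $\sum_s(v_{s+i}-v_{s+i'})\le(i-i')|J|\sqrt\epsilon$. The law of $(i_r-s)_r$ does not depend on $s$, and $\max_ri_r-\frac1L\sum_ri_r\le m(1+\spr(\bt))$. Hence $\sum_sV_s\le mS|J|\sqrt\epsilon$ and $\sum_sH_s\le Nm|J|\sqrt\epsilon$. Thus
\[
(K-Nm)(a/2-o(1))\,\epsilon\le m(S+o(1))|J|\sqrt\epsilon,
\]
which proves \eqref{eq:local}.
\end{proof}

\subsection{Construction of general codes}\label{sec:con}
We sample the columns of the code independently. A measure $\omega$ specifies rare joint fluctuations in the densities of neighbouring blocks.

\begin{lemma}\label{lem:construct}
Let $h,\gamma>0$. Suppose that for every $N$ there is a finite nonnegative measure $\omega$ with finite support in $[0,1/w]^N$ such that
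\begin{equation}\label{eq:primal}
w^L\int P_{\bt}\,d\omega\le h\,\spr(\bt)+\frac\kappa\gamma\col(\bt)-1\qquad\text{for all }\bt\in[N]^L.
\end{equation}
Then for every $c<\pi\gamma/(2h\sqrt\beta)$ there is a constant $C$ such that $M_L(n,\epsilon)\ge c\,\epsilon^{-3/2}$ for all small $\epsilon$ and all $n\ge C\epsilon^{-2}\log(1/\epsilon)$.
\end{lemma}
\begin{proof}
Fix, in this order, a small $\delta>0$ and large numbers $Y$, $G$ and $N$.

\textbf{Rows.} Start at $v=w-Y\sqrt\epsilon$, and repeat the following step while $v\le w+Y\sqrt\epsilon$. Put $e=(1+\delta)(\epsilon+\phi(v))$. Create a \emph{group} of $N$ blocks, each with $m=\lfloor\gamma/e\rfloor$ rows, and give block $t$ the \emph{target} $v_t=v+the$. Then increase $v$ by $(N+G)he$. The number of rows is
\[
(1+o(1))\,\frac N{N+G}\cdot\frac{\gamma\,\epsilon^{-3/2}}{h(1+\delta)^2}\int_{-Y}^Y\frac{dy}{(1+\beta y^2)^2},
\]
which exceeds $c\epsilon^{-3/2}$ for suitable parameters.

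\textbf{A random column.} Different groups are independent. In a given group, choose densities $(p_1,\dots,p_N)=w\z$ with probability $e\,\omega(\{\z\})$ for each atom $\z$. With the remaining probability $1-O(\epsilon)$, use the fixed vector that makes $\E p_t=v_t$ for all $t$. Its entries are $v_t+O(\epsilon)$, so they lie in $[0,1]$. Independently for each $t$, round $mp_t$ randomly without changing its mean, and place that many ones uniformly in block $t$.

We have $\E|p_t-w|=o(1)$. Expanding around the targets gives
\begin{equation}\label{eq:prod}
\E\prod_rp_{t_r}=\prod_rv_{t_r}+e\,w^L\int P_{\bt}\,d\omega+o(\epsilon).
\end{equation}
For $\bt=(t,\dots,t)$, \eqref{eq:convex} and \eqref{eq:primal} give $w^L\int(z_t-1)^2d\omega\le\kappa/\gamma$. So for small $\epsilon$ we have $\mathrm{Var}\,p_t\le C_1\epsilon$, where $C_1$ does not depend on $G$ or $N$.

\textbf{Radius.} Take $L$ distinct rows with targets $u_1,\dots,u_L$ of mean $\bar u$. Let $\Pi$ be the probability that they all show a one. We claim that
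\begin{equation}\label{eq:gain}
\max_ru_r-\Pi\ge\tau_L+(1+\delta)\epsilon-o(\epsilon).
\end{equation}
By the AM--GM inequality, $\prod_ru_r\le\bar u^L=\bar u-\tau_L+\phi(\bar u)$.

Suppose that the rows lie in one group, with pattern $\bt$. Then $\phi(\bar u)=\phi(v)+o(\epsilon)$. By \eqref{eq:sample} and \eqref{eq:prod},
\[
\max_ru_r-\Pi\ge\tau_L-\phi(v)+e\Big(h\,\spr(\bt)+\frac\kappa\gamma\col(\bt)-w^L\int P_{\bt}\,d\omega\Big)-o(\epsilon).
\]
The bracket is at least $1$ by \eqref{eq:primal}, which gives \eqref{eq:gain}.

Suppose instead that the rows meet several groups. Then $\max_ru_r-\bar u\ge Gh\epsilon/L$ and $\phi(\bar u)\le(\beta Y^2+o(1))\epsilon$. By \eqref{eq:hyper}, $\Pi$ exceeds the expected product of the $L$ densities by at most $O(\epsilon^2)$. Expanding that product and using the variance bound gives $\Pi\le\prod_ru_r+2^LC_1\epsilon+o(\epsilon)$. So \eqref{eq:gain} holds once $G$ is large, and this choice of $G$ does not depend on $N$.

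\textbf{Sampling.} Draw $n$ independent columns. The radius of the $L$ rows is at least the number of columns in which a fixed row of largest target shows a one and some other row does not. Each column has this property with probability $\max_ru_r-\Pi$. By \eqref{eq:gain} and Hoeffding's inequality, the radius is below $(\tau_L+\epsilon+\delta\epsilon/4)n$ with probability at most $\exp(-\delta^2\epsilon^2n/8)$. Two given rows differ in a column with probability $2w(1-w)+o(1)$, so they coincide with probability $e^{-\Omega(n)}$. There are $O(\epsilon^{-3L/2})$ lists and pairs, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const} and of the lower bound in Theorem~\ref{th:list}]
\textbf{An explicit solution.} Let $s_L$ be the sum of the $L$ smallest members of the multiset $\{i+k:i,k\in\mathbb Z_{\ge0}\}$. Then $s_2=1$. When $L=\binom{r+2}2$ we have $s_L=\frac23rL$, so $s_L\sim\frac{2\sqrt2}3L^{3/2}$.

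Take $\omega=0$, $h=L/s_L$ and $\gamma=\kappa s_L/\binom L2$. If $\ell_k$ entries of $\bt$ equal $\max_rt_r-k$, then
\[
h\,\spr(\bt)+\frac\kappa\gamma\col(\bt)=\frac1{s_L}\sum_{k\ge0}\ \sum_{0\le i<\ell_k}(k+i)\ge1.
\]
Thus \eqref{eq:primal} holds. Apply Lemma~\ref{lem:construct} at $\epsilon'=\max\{\epsilon,C'\sqrt{(\log n)/n}\}$, with $C'$ large. This gives the lower bound in Theorem~\ref{th:list}, which is trivial if $\epsilon'$ is not small. Comparing the lemma with Theorem~\ref{th:sharp} also gives $\gamma/h\le4\kappa\Lambda_L$, that is,
\begin{equation}\label{eq:Llow}
\Lambda_L\ge\frac{s_L^2}{2L^2(L-1)}>0.
\end{equation}

\textbf{Duality.} We show that \eqref{eq:primal} is solvable for every $N$ whenever $\gamma/h<4\kappa\Lambda_L/(1+h)^2$. Let $\mathsf b_{\bt}$ denote its right side. As $\omega$ varies, the left sides form a convex cone in $\mathbb R^{[N]^L}$ that contains $0$. Suppose that this cone misses the convex set $\{y:y_{\bt}\le\mathsf b_{\bt}\text{ for all }\bt\}$, and separate the two by a nonzero vector $\lambda$. Then $\lambda$ has nonnegative entries, is nonnegative on the cone, and satisfies $\langle\lambda,\mathsf b\rangle\le0$. After normalization, $\lambda$ is therefore admissible. But then
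\[
\langle\lambda,\mathsf b\rangle=h(1+\E_\lambda\spr)+\frac\kappa\gamma\E_\lambda\col-(1+h)\ge2\sqrt{h\kappa\Lambda_L/\gamma}-(1+h)>0,
\]
a contradiction. Letting $h\to0$ and using \eqref{eq:cL}, we see that Lemma~\ref{lem:construct} applies to every $c<c_L$. Together with Theorem~\ref{th:sharp}, this proves the asymptotic formula.

\textbf{Estimates.} Let $F$ be the inverse of $u\mapsto\int_0^u(s-s^L)^{-1/2}ds$, $u\in[0,1]$. It is a distribution function on a bounded interval, and $F'=\sqrt{F-F^L}$. Take $t_r=\lceil k\xi_r\rceil$, where $\xi_1,\dots,\xi_L$ are i.i.d.\ with law $F$. This pattern distribution is admissible. As $k\to\infty$,
\[
k\,\E\col\to\int(F')^2,\qquad k^{-1}\E\spr\to\int(F-F^L).
\]
Both limits equal $I_L=\int_0^1\sqrt{u-u^L}\,du$. Hence $\Lambda_L\le I_L^2\le4/9$.

For $L=2$ we have $I_2=\pi/8$ and $c_2=\pi\Lambda_2/2$, while \eqref{eq:Llow} gives $\Lambda_2\ge1/8$. This proves the bounds on $c_2$. As $L\to\infty$, the right side of \eqref{eq:Llow} tends to $4/9$, so $\Lambda_L\to4/9$. Since $1-w\sim(\ln L)/L$, the asymptotics of $c_L$ follow.
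\end{proof}

\section{Open problems}
\begin{enumerate}
\item For fixed $L\ge3$, we have not determined the order of $M_L(n,0)$. Theorem~\ref{th:list} only places its exponent between $3/4$ and $\theta_L$. Is the exponent exactly $3/4$ for all sufficiently large $L$?
\item Formula \eqref{eq:Lambda} characterizes $c_L$, but we have no closed form for any fixed $L$. For $L=2$, the question is where $\Lambda_2$ lies in $[1/8,\pi^2/64]$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{PZ} N. Polyanskii and Y. Zhang, ``Codes for the Z-channel,'' \emph{IEEE Trans. Inf. Theory}, 69(10):6340--6357, 2023. arXiv:2105.01427.
\bibitem{ZBJ} Y. Zhang, A. J. Budkuley and S. Jaggi, ``Generalized list decoding,'' in \emph{Proc. ITCS}, 2020.
\bibitem{LLP} A. Lebedev, V. Lebedev and N. Polyanskii, ``Two-stage coding over the Z-channel,'' arXiv:2010.16362.
\bibitem{LP} V. S. Lebedev and N. A. Polyanskii, ``Coding in a Z-channel in case of many errors,'' \emph{Probl. Inf. Transm.}, 57(2):129--135, 2021.
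\bibitem{ABP} N. Alon, B. Bukh and Y. Polyanskiy, ``List-decodable zero-rate codes,'' \emph{IEEE Trans. Inf. Theory}, 65(3):1657--1667, 2019.
\bibitem{RYZ} N. Resch, C. Yuan and Y. Zhang, ``Tight bounds on list-decodable and list-recoverable zero-rate codes,'' arXiv:2309.01800.
\bibitem{Balla} I. Balla, ``Small codes,'' arXiv:2305.19047.
\bibitem{Sid} V. M. Sidel'nikov, ``On mutual correlation of sequences,'' \emph{Soviet Math. Dokl.}, 12:197--201, 1971.
\bibitem{Lev} V. I. Levenshtein, ``Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces,'' \emph{IEEE Trans. Inf. Theory}, 41(5):1303--1321, 1995.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.
\bibitem{LX} G. L\"u and Y. Xu, ``Hua's theorem with nine almost equal prime variables,'' \emph{Acta Math. Hungar.}, 116:309--326, 2007.
\bibitem{WW} B. Wei and T. D. Wooley, ``On sums of powers of almost equal primes,'' arXiv:1409.3450.
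\end{thebibliography}
\end{document}
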